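\documentclass[twocolumn,aps,prb,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Exact shape-dependence of quantum entanglement in disordered magnets from cluster geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At the infinitely disordered fixed points of the two-dimensional random transverse-field Ising model, the entanglement entropy has a logarithmic corner contribution. Except at the percolation transition, its dependence on the subsystem shape is known only from simulations. We treat it analytically, assuming standard scaling properties of the ground-state clusters but no conformal invariance. For every convex polygon, the prefactor is an explicit average over cluster shapes. For sheared squares of angle $\gamma$, it obeys the optimal bounds $K(1/\sin\gamma-\pi/4)\le -b(\gamma)\le K/\sin\gamma-\Lambda$ and the sum rule $-b(\gamma)=K/\gamma-\Lambda+o(1)$, where $K$ and $\Lambda$ are the coefficients of a slab and of a line segment in the scaling limit. For line segments, we show that the gap-size exponent is $\zeta=\max(2,2x)$, with $x$ the scaling dimension of the magnetization. The logarithm is absent for $x>1$ and present for $x<1$, with an explicit lower bound on its prefactor. With the published values of $x$, this confirms the conjectured $\zeta=2$ at the multi-critical point and excludes the conjectured $\zeta\approx2.3$ at the generic critical point.
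\end{abstract}

\maketitle

\section*{Introduction and Motivation}

Entanglement can reveal a quantum phase transition even when no order parameter is known. For a subsystem $A$ with reduced density matrix $\rho_A$, the usual measure is the entropy $\Scal=-\mathrm{Tr}\,\rho_A\log_2\rho_A$. In two dimensions its leading term is proportional to the perimeter of $A$ and depends on microscopic details. At criticality, the corners of a polygon of size $\ell$ add a term $b\ln\ell$, where
\begin{equation}\label{eq:b}
b=-\sum_v a(\theta_v)
\end{equation}
is a sum over the interior angles $\theta_v$ and the corner function $a(\theta)$ is universal.

Much is known about $a(\theta)$ in clean systems. It is convex \cite{HT}, and at small angles it diverges with the coefficient of a thin strip \cite{CH07}. In conformal field theories, the corner function and its R\'enyi analogs obey further bounds \cite{BWK,LMW}. These bounds rely on space-time symmetries that a strongly disordered critical point does not have.

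The standard disordered example is the random transverse-field Ising model (RTFIM) on a diluted lattice. It has three infinitely disordered fixed points: the percolation quantum critical point (QCP) \cite{SS}, the generic QCP \cite{Motrunich,KI10}, and the quantum multi-critical point (QMCP) where the two transition lines meet \cite{K22}. Square subsystems have a logarithmic term at all three \cite{Yu,KI12,KIC,K24}, with $b=-0.029(1)$ at the generic QCP and $b=-0.0684(4)$ at the QMCP. At the percolation QCP, Kov\'acs, Igl\'oi and Cardy \cite{KIC} obtained the whole angle dependence from the Cardy-Peschel formula \cite{CP}. For a sheared square with angles $\gamma$ and $\pi-\gamma$ it reads
\begin{equation}\label{eq:cp}
-b(\gamma)=\frac{c'}{12}\Big(\frac{\pi}{\gamma}+\frac{\pi}{\pi-\gamma}+\frac{\pi}{\pi+\gamma}+\frac{\pi}{2\pi-\gamma}-4\Big),
\end{equation}
with $c'=5\sqrt3/(4\pi)$. The corresponding prefactor of a line segment is $c'/8$; see ref.~\cite{vdBC} for rigorous results on segments.

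Love and Kov\'acs \cite{LK} simulated nine sheared squares at each of the other two fixed points and found deviations from equation~(\ref{eq:cp}). They also measured line segments, whose entropy is controlled by the frequency $n(s)\sim s^{-\zeta}$ of gaps between sites of the same cluster. They conjectured $\zeta=2$ with a positive prefactor at the QMCP, but $\zeta>2$ ($\zeta\approx2.3$) with a vanishing prefactor at the generic QCP. Similarly, $\zeta=2.25(1)$ and a vanishing prefactor have been reported on the surface of $3d$ percolation \cite{AFK}. The closest analytic work that we know of is by Kov\'acs and Igl\'oi \cite{KI12}, who expressed the entropy of a slab through gap statistics and explained the logarithm of a square using two-site clusters.

In this paper, we derive the corner function at all three fixed points in terms of the cluster geometry. We obtain optimal bounds on the shape-dependence and a sum rule that connects sheared squares to line segments. We also show that $\zeta$ is fixed by the fractal dimension of the clusters, which corrects the picture proposed for the generic QCP. All numerical input is taken from the literature.

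\section*{Model and Method}

The Hamiltonian is
\begin{equation}
\mathcal H=-\sum_{\langle ij\rangle}J_{ij}\sigma^x_i\sigma^x_j-\sum_ih_i\sigma^z_i ,
\end{equation}
with independent random couplings and fields on a square lattice that may be diluted. Like ref.~\cite{LK}, we work with the ground state given by the strong disorder renormalization group (SDRG), which is expected to be asymptotically exact at these fixed points \cite{Motrunich}. It is a product of GHZ states on clusters of sites, and the clusters need not be connected. The entropy $\Scal$ is the number of clusters that have sites both inside and outside the subsystem \cite{RM,KI12}.

We therefore consider a random partition of the infinite lattice into clusters, whose law is invariant under lattice translations and inversion. Entropies are averaged over the disorder and over continuous translations of the subsystem. We use two scaling hypotheses.

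\emph{Hyperscaling} (H). Let $N(r,R)$ be the mean number of clusters of diameter at least $R$ that meet a disc of radius $r$. Then $N(r,r)$ is bounded for $r\ge1$.

\emph{Scaling of connectivities} (S). Let $G$ and $G_3$ be the probabilities that two or three distinct sites on a lattice line belong to one cluster. Then, for some $A,x>0$,
\begin{equation}\label{eq:S}
G(r)\simeq Ar^{-2x},\qquad G_3\le \mathrm{const}\,(r_{12}r_{13}r_{23})^{-x}.
\end{equation}

Hypothesis (H) is supported by the slab data of ref.~\cite{KI12}. In (S), $G$ is the mean spin correlation and $x=d-d_f$, where $d_f$ is the fractal dimension of the clusters \cite{Motrunich,KI10}. The bound on $G_3$ is the ordinary scaling form $r_{\min}^{-x}r_{\max}^{-2x}$ and does not require conformal symmetry. We write $C_3$ for any positive constant such that $G_3\le(C_3+o(1))[G(r_{12})G(r_{13})G(r_{23})]^{1/2}$ when all three distances diverge.

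Let $\mu(C)$ be the number per unit area of clusters that are translates of the finite set $C$. We collect the shapes on all scales up to $\ell$ in the measure
\begin{equation}\label{eq:nu}
\nu_\ell=\frac1{\ln\ell}\sum_{0<\diam C\le\ell}\mu(C)\,(\diam C)^2\,\delta_{C/\diam C}.
\end{equation}
It lives on the compact sets of unit diameter, taken up to translation. These form a compact space in the Hausdorff distance, and (H) bounds the mass of $\nu_\ell$ (Appendix A). At a fixed point we take $\nu_\ell$ to converge to an isotropic limit $\nu$, and we write $\av{f}=\int f(C)\,\nu(dC)$. Without convergence, the results on polygons hold along subsequences. Without isotropy, they hold after averaging over the orientation of the polygon.

A corner of angle $\theta<\pi$ is a closed wedge, the intersection of two half-planes. We define the \emph{pocket area} $D_\theta(C)$ as the area of the set of apex positions for which both half-planes meet $C$ but the wedge does not.

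Let $w$ be the vertical extent of $C$, and let $g_1,g_2,\dots$ be the lengths of the gaps in its projection onto the vertical axis. Let $s_C(y)$ be the distance between the leftmost and rightmost points of $C$ at height $y$, or zero if there are none. We set
\begin{equation}\label{eq:K}
\begin{gathered}
K_w=\av{w^2},\quad K_g=\Big\langle\sum_kg_k^2\Big\rangle,\quad K=K_w+K_g,\\
\Lambda=\Big\langle\int s_C(y)\,dy\Big\rangle .
\end{gathered}
\end{equation}
Both $K$ and $\Lambda$ are measurable on their own. In the scaling limit, a slab of width $u$ has entropy $\mathrm{const}-K/(2u)$ per unit length, and $\Lambda$ is the logarithmic prefactor of a line segment (Appendix A).

\section*{Results}

We begin with the corner function. Seen from a point $z\notin C$, the directions that miss $C$ form open arcs. We assign to an arc of length $\omega'$ the size $\omega=\min(\omega',2\pi-\omega')$. Let $m(d\omega)$ be the number of arcs with size in $d\omega$, integrated over $z$ and $\nu$ and divided by $2\pi$.

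\medskip\noindent\textbf{Result 1.} \emph{Assume (H). For every convex polygon $P$, the dilated polygon $\ell P$ has mean entropy $\alpha_P\ell+b\ln\ell+o(\ln\ell)$, where $b$ is given by equation~(\ref{eq:b}) and}
\begin{equation}\label{eq:a}
a(\theta)=\av{D_\theta}=\int_{(\theta,\pi]}(\omega-\theta)\,m(d\omega).
\end{equation}

The derivation is in Appendix A. Since $D_\theta$ is continuous in the Hausdorff distance, $b$ is universal for every convex polygon as soon as the large-scale cluster shapes are. Equation~(\ref{eq:a}) also identifies what different shapes measure: $a''$ is the density $m$ of angular gaps. The conformal case is $m(\theta)=(\pi c'/12)[\theta^{-3}+(2\pi-\theta)^{-3}]$. Sheared squares have $b(\gamma)=-2a(\gamma)-2a(\pi-\gamma)$, so they determine the combination $m(\gamma)+m(\pi-\gamma)$.

Although $\nu$ is not known explicitly, the shape-dependence is strongly constrained.

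\medskip\noindent\textbf{Result 2.} \emph{Assume (H). For $0<\theta<\pi$,}
\begin{equation}\label{eq:lower}
\begin{split}
a(\theta)\ge{}&\frac{K_w}{4}\Big(\cot\frac\theta2-\frac{\pi-\theta}{2}\Big)\\
&+\frac{K_g}{2\pi}\big[1+(\pi-\theta)\cot\theta\big].
\end{split}
\end{equation}
\emph{For every sheared square,}
\begin{equation}\label{eq:band}
K\Big(\frac1{\sin\gamma}-\frac\pi4\Big)\le-b(\gamma)\le\frac K{\sin\gamma}-\Lambda .
\end{equation}
\emph{Both bounds are equalities at all $\gamma$ if the clusters are discs. Moreover,}
\begin{equation}\label{eq:sum}
-b(\gamma)=\frac K\gamma-\Lambda+o(1)\qquad(\gamma\to0).
\end{equation}
\emph{The prefactor of a segment of one lattice row is at most $\Lambda$.}
\medskip

The proof is in Appendix B. The function multiplying $K_g$ is that of two-site clusters. It is familiar from the extensive mutual information model \cite{CH09} and from charge fluctuations \cite{ESW}.

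Equation~(\ref{eq:band}) says that the entire shape-dependence is $K/\sin\gamma$, up to a remainder between $\Lambda$ and $\pi K/4$. At the smallest angle of ref.~\cite{LK}, $\gamma=\tan^{-1}(1/8)$, this remainder is at most 10\% of the leading term. Setting $\gamma=\pi/2$ and $b_\square=b(\pi/2)$ gives
\begin{equation}\label{eq:square}
|b_\square|+\Lambda\le K\le\frac{4|b_\square|}{4-\pi},\qquad \Lambda\le\frac{\pi|b_\square|}{4-\pi}.
\end{equation}
The regular square thus bounds the prefactors of all sheared squares and of the line segment.

The sum rule~(\ref{eq:sum}) links the two tests of conformal invariance made in ref.~\cite{LK}. If equation~(\ref{eq:cp}) holds with any effective $c'$, its expansion forces
\begin{equation}\label{eq:cptest}
K=\frac{\pi c'}{12},\qquad\Lambda=\frac{c'}8=\frac98|b_\square| .
\end{equation}
For percolation, this reproduces the segment prefactor of ref.~\cite{KIC}. At the generic QCP and the QMCP it would require $\Lambda=0.033$ and $0.077$, whereas the measured segment prefactors are $0.003(1)$ and $0.030(4)$ \cite{LK}. We expect the lattice prefactor to equal $\Lambda$, but have proved only the inequality in Result 2.

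In one regime no measurement is needed. Suppose that (H) holds in the stronger form $N(r,R)\le\mathrm{const}\,(r/R)^x$ for $1\le r\le R$, with $x>1$. Then $\Lambda=0$ (Appendix B), so that equation~(\ref{eq:cp}) fails for every $c'\ne0$.

We now turn to line segments on the lattice. Here the system may have any dimension and the line may lie on a surface, since we use only translations along the line. Let $n(s)$ be the probability that sites $0$ and $s$ are consecutive members of a cluster on the line. The mean number of clusters meeting $\ell$ consecutive sites is a linear term plus the corner contribution \cite{KI12,AFK}
\begin{equation}\label{eq:line}
\Scal_{\rm line}(\ell)=\sum_{s\ge1}\min(s,\ell)\,n(s).
\end{equation}
We denote its logarithmic prefactor by $b_{\rm line}$.

\medskip\noindent\textbf{Result 3.} \emph{Assume (S).}

\emph{(i) If $x<1$, then}
\begin{equation}\label{eq:bound}
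\liminf_{\ell\to\infty}\frac{\Scal_{\rm line}(\ell)}{\ln\ell}\ge\frac{f(x)}{C_3^2}>0,
\end{equation}
\emph{where}
\begin{equation}\label{eq:f}
f(x)=\frac{\Gamma(x)^4\,\Gamma(3x/2)^2\,\Gamma(1-x/2)^2}{\Gamma(2x)^3\,\Gamma(x/2)^4\,\Gamma(1-x)^2}.
\end{equation}
\emph{If (H) also holds, then $\Scal_{\rm line}=O(\ln\ell)$.}

\emph{(ii) If $x>1$, then $\Scal_{\rm line}$ is bounded.}

\emph{(iii) If (H) also holds and $n(s)=s^{-\zeta+o(1)}$, then}
\begin{equation}\label{eq:zeta}
\zeta=\max(2,2x).
\end{equation}

The proof is in Appendix C. The threshold $d_f=d-1$ is the one suggested by Marstrand's theorems on sections of fractals \cite{Marstrand}, and by the relevance criterion for a field applied along a line \cite{CKM}. As a check, $2d$ percolation has $x=5/48$ and $C_3\approx1.022$ \cite{DV}. The bound is then $0.021$, compared with the exact value $0.086$.

\begin{table*}[t]
\caption{\textbf{Line segments.} Consequences of Result 3 for published values of $x$, and earlier simulations. In the first row, the entries for $\zeta$ and $b_{\rm line}$ refer to the central value of $x$.}
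\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
System & $x$ & $\zeta$ & $b_{\rm line}$ & Simulated $\zeta$; $b_{\rm line}$\\ \hline
$2d$ generic QCP & $0.982(15)$ \cite{KI10} & $2$ & $>0$ & $2.3(4)$; $0.003(1)$ \cite{LK}\\
$2d$ QMCP & $0.795(3)$ \cite{K22} & $2$ & $\gtrsim0.01/C_3^2$ & $2.1(4)$; $0.030(4)$ \cite{LK}\\
$3d$ generic QCP & $1.840(15)$ \cite{KI11} & $3.68(3)$ & $0$ & --\\
$3d$ QMCP & $1.46(2)$ \cite{K22} & $2.92(4)$ & $0$ & --\\
$3d$ percolation, surface & $0.9754(4)$ \cite{DB} & $2$ & $>0$ & $2.25(1)$; $0$ \cite{AFK}
\end{tabular}
\end{ruledtabular}
\end{table*}

Table~\ref{tab} lists the consequences. At the QMCP, $x$ is far below 1, and we obtain the conjectured $\zeta=2$ and $b_{\rm line}>0$. At the generic QCP, $\zeta>2$ is equivalent to $d_f<1$. The conjectured $\zeta\approx2.3$ would need $d_f\approx0.85$, which is eleven error bars below the measured $d_f=1.018(15)$. Allowing two error bars in $x$ gives $2\le\zeta<2.03$. The central value gives $\zeta=2$ and $b_{\rm line}>0$, although the data do not yet fix the sign of $1-x$.

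For percolation, the only input needed is the two-point function. Gladkov proved that $P(abc)^2\le8P(ab)P(ac)P(bc)$ for Bernoulli bond percolation on any locally finite graph, where $P(\cdot)$ is the probability that the listed vertices lie in one cluster \cite{Gladkov}. This supplies the second half of (S), with $C_3^2=8$. On the surface of $3d$ bond percolation, $x<1$ by a wide margin relative to its error. Hence the prefactor is positive, and $\zeta=2.25$ cannot be the asymptotic exponent.

Both apparent exceptions to $\zeta=2$ have $x$ very close to 1, where $f(x)\simeq(1-x)^2/4$ is tiny. The estimates of Appendix C suggest the crossover form $n(s)\propto s^{-2x}(\sum_{k\le s}k^{-x})^{-2}$. For both systems, its local exponent is about $2.4$ at $s=100$ and approaches 2 very slowly. This would account for the simulations, but the crossover form is heuristic and none of our results relies on it.

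\section*{Discussion}

We have expressed the shape-dependence of the corner contribution at the three fixed points of the $2d$ RTFIM through the geometry of the ground-state clusters. Corners measure angular gaps, just as line segments measure linear gaps. The prefactors of slabs, sheared squares and segments are tied together by equations~(\ref{eq:band}) and~(\ref{eq:sum}), which contain no free parameters. The gap-size exponent is determined by $x$.

These statements concern the SDRG ground state and are conditional on the stated scaling hypotheses, which we have not proved for the RTFIM. We have not computed $\nu$, so the values of $K$ and $\Lambda$ must still come from simulations. For $x\le1$, the failure of equation~(\ref{eq:cp}) also remains a numerical finding, now with the simple diagnostic~(\ref{eq:cptest}). At $x=1$ exactly, we obtain $\zeta=2$ but do not decide whether $b_{\rm line}$ vanishes.

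Several tests are within reach of existing SDRG codes. The $3d$ exponents in table~\ref{tab} should be easy to distinguish from 2. A slab measurement of $K$ would test equation~(\ref{eq:band}) at every angle. Most importantly, a better estimate of $d_f$ at the $2d$ generic QCP could settle whether its line segments have a logarithm, which is hard to do by measuring $b_{\rm line}$ directly.

Finally, the derivations use only the statistics of a random partition. They apply equally to cluster numbers in classical systems that satisfy the same hypotheses.

\section*{Appendix A: Corner Function}

The mean number of finite clusters with a given property is $\sum_C\mu(C)$ times the area of the set of $z$ for which $C+z$ has that property. Any $C+z$ meets a fixed disc of radius $r$ for a set of $z$ of area at least $\pi r^2$. Thus (H) gives
\begin{equation}\label{eq:tail}
\sum_{\diam C\ge r}\mu(C)=O(r^{-2}).
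\end{equation}
Summing over dyadic ranges of the diameter shows that $\nu_\ell$ has bounded mass.

\emph{Polygons.} Let $\ell P$ have edge lengths $L_j$ and outward normals $n_j$, and fix a small $c>0$ depending on $P$. By (H), the clusters of diameter above $c\ell$, including infinite ones, contribute $O(1)$.

Take a smaller cluster $C$ containing the origin, with support function $p(n)=\max_{z\in C}z\cdot n$. Moving each edge outwards by a small $\tau_j$ changes the area of the polygon by $\sum_jL_j\tau_j+Q(\tau)$, where $Q$ is a quadratic form. The set $C+z$ lies inside $\ell P$ when $z$ is in the polygon with $\tau_j=-p(n_j)$. It meets every half-plane defining $\ell P$ when $z$ is in the polygon with $\tau_j=p(-n_j)$.

In the latter case $C+z$ is close to $\ell P$, so it can be cut only by the lines of one edge or of two edges at a common vertex. It therefore misses $\ell P$ exactly when it misses the wedge at such a vertex, which happens on the pocket area of that vertex. The area of the $z$ for which $C+z$ contributes to the entropy is then
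\begin{equation}
\begin{split}
&\sum_jL_j\,[p(n_j)+p(-n_j)]-\sum_vD_{\theta_v}(C)\\
&\qquad+Q(p(-n))-Q(p(n)).
\end{split}
\end{equation}
The second line is odd under $C\to-C$ and drops out of the sum over $\mu$. By equation~(\ref{eq:tail}), the first term sums to $\alpha_P\ell+O(1)$. Since $D_\theta$ is homogeneous of degree two, the pocket areas sum to $\ln\ell\sum_v\int D_{\theta_v}\,d\nu_\ell+O(1)$. To let $\ell\to\infty$, we need the continuity of $D_\theta$.

\emph{Slices.} Use coordinates $(\xi,\eta)$ and the wedge $\{\eta\ge0,\ \xi\ge t\eta\}$, with $t=\cot\theta$. Let $C_y^+$ and $C_y^-$ be the parts of $C$ with $\eta\ge y$ and $\eta\le y$, and let $M(U)=\max_U(\xi-t\eta)$. An apex $(\xi,y)$ is in the pocket when $C_y^+$ is non-empty and $M(C_y^+)<\xi-ty\le M(C)$. Hence
\begin{equation}
D_\theta(C)=\int dy\,[M(C)-M(C_y^+)],
\end{equation}
where $y$ runs over the vertical range of $C$. The integrand is bounded and monotone. Changing $C$ by $\delta$ in the Hausdorff distance moves its graph by $O(\delta)$ in each direction, so $D_\theta$ is continuous. This proves $a(\theta)=\av{D_\theta}$.

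The four corners of a sheared square are translates of the four wedges formed by two crossing lines. Adding their pocket areas, with $t=\cot\gamma$, gives $-b(\gamma)=\av{F_t}$, where
\begin{equation}\label{eq:F}
F_t(C)=\int dy\,[2W_t(C)-W_t(C_y^+)-W_t(C_y^-)]
\end{equation}
and $W_t(U)=\max_U(\xi-t\eta)-\min_U(\xi-t\eta)$.

\emph{Angular gaps.} Fix the apex $z\notin C$, and let the wedge cover the directions $[\varphi,\varphi+\theta]$. It misses $C$ when this interval lies in an empty arc $(\beta,\beta+\omega')$. Its two half-planes then meet $C$ when $\beta+\omega'-\pi\le\varphi\le\beta+\pi-\theta$. The allowed $\varphi$ have measure $(\omega'-\theta)_+$ for $\omega'\le\pi$, and $(2\pi-\omega'-\theta)_+$ otherwise. Integrating over $z$ and using isotropy gives the second form in equation~(\ref{eq:a}).

\emph{Slabs and segments.} In the scaling limit, clusters of diameter $\rho$ and shape $C$ have density $\nu(dC)\,d\rho/\rho^3$, which is the normalization in equation~(\ref{eq:nu}). A horizontal slab of width $u$ splits a cluster for vertical shifts of total length $2w-(w-u)_+-\sum_k(g_k-u)_+$. Since $\int(\rho w-u)_+\rho^{-3}d\rho=w^2/(2u)$, the part that depends on $u$ is $-K/(2u)$. A horizontal segment of length $\ell\ge\diam C$ meets $C+z$ on the area $\int[\ell+s_C(y)]\,dy$, integrated over the projection of $C$. The second term produces $\Lambda\ln\ell$.

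\section*{Appendix B: Bounds and Sum Rule}

\emph{Upper bound.} Consider the two lines of equation~(\ref{eq:F}) crossing at $z$, and let $e(z)$ be the number of closed wedges that miss $C$. Then $F_t$ is the integral of $e$ over the parallelogram circumscribed about $C$ with sides parallel to the lines. Its area is $ww'/\sin\gamma$, where primes refer to the projection along the second line. Inside it, two adjacent wedges cannot both be empty, so $e\le2$ and
\begin{equation}
F_t=\frac{ww'}{\sin\gamma}-|\{e=0\}|+|\{e=2\}|.
\end{equation}
If $z$ lies between two points of $C$ at the same height, then $e=0$. Thus $|\{e=0\}|\ge\int s_C\,dy$.

If $e=2$, both lines miss $C$ and divide it into the same two parts. Each gap of one projection is matched in this way with at most one gap of the other, and a matched pair contributes at most $gg'/\sin\gamma$. Applying $2ww'\le w^2+w'^2$ and $2gg'\le g^2+g'^2$ and averaging gives the upper bound in equation~(\ref{eq:band}).

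\emph{Lower bound for convex sets.} In this step and the next, a bar denotes the average over rotations, and $\alpha=\pi-\theta$. We use Hurwitz's Fourier method for visual angles (see ref.~\cite{CGR}).

For a smooth convex set with support function $p(\varphi)=\sum_kp_ke^{ik\varphi}$, the pocket is the region between the set and its tangents with normals at $\varphi$ and $\varphi+\alpha$. Write $p_-=p(\varphi)$ and $p_+=p(\varphi+\alpha)$. The distances from the two points of tangency to the crossing point are
\begin{equation*}
l_\pm=\frac{p_\mp-p_\pm\cos\alpha}{\sin\alpha}\pm p'_\pm .
\end{equation*}
Subtracting a sector from a quadrilateral, we have
\begin{equation*}
D_\theta=\tfrac12(p_-l_-+p_+l_+)-\tfrac12\int_\varphi^{\varphi+\alpha}p\,(p+p'').
\end{equation*}
Averaging over $\varphi$ gives $\overline{D_\theta}=\sum_k\lambda_k|p_k|^2$, with
\begin{equation}
\lambda_k=\frac{\cos k\alpha-\cos\alpha}{\sin\alpha}+\frac\alpha2(k^2-1)
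\end{equation}
and $\lambda_0=\cot(\theta/2)-(\pi-\theta)/2$. For $j\ge0$, the inequality $|\sin j\alpha|\le j\sin\alpha$ yields
\begin{align*}
\lambda_{2j}-\lambda_0&\ge2j^2(\alpha-\sin\alpha)\ge0,\\
\lambda_{2j+1}&\ge2j(j+1)(\alpha-\sin\alpha)\ge0 .
\end{align*}
Since $\overline{w^2}=4\sum_{k\ \rm even}|p_k|^2$, it follows that
\begin{equation}\label{eq:convex}
\overline{D_\theta}\ge\tfrac14\lambda_0\,\overline{w^2}.
\end{equation}
By continuity, this holds for all compact convex sets.

\emph{Contribution of the gaps.} Let $\hat C$ be the convex hull of $C$. The difference $D_\theta(C)-D_\theta(\hat C)$ is the area of the apexes whose wedge meets $\hat C$ but misses $C$. An edge of $\hat C$ means a maximal segment of its boundary. If $\hat C$ is itself a segment, each side counts as an edge.

Place an edge on the horizontal axis, with $\hat C$ above it. For points $u<v$ of the edge, let $E_{uv}\subset(0,\pi)$ be the set of directions $\psi$ for which the closed strip through $[u,v]$ in direction $\psi$ misses $C$. A gap of size $g$ in a projection contains strips whose two boundary positions fill a set of measure $g^2/2$. Each such strip crosses the boundary of $\hat C$ in exactly two edges, because all extreme points of $\hat C$ belong to $C$. Therefore
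\begin{equation}\label{eq:gaps}
\overline{\textstyle\sum_kg_k^2}=\frac1\pi\sum_{\rm edges}\iint_{u<v}du\,dv\int_{E_{uv}}\sin^2\psi\,d\psi .
\end{equation}

Now take a wedge that opens downwards, with sides passing through $u$ and $v$ at inclinations $\chi$ and $\chi+\theta$, where $0<\chi<\alpha$. The area element of its apex is $q(\chi)\,du\,dv$, with
\begin{equation*}
q(\chi)=\frac{\sin\chi\,\sin(\chi+\theta)}{\sin\theta},\qquad I\equiv\int_0^\alpha q=\frac{1+\alpha\cot\theta}2 .
\end{equation*}
The part of the wedge above the axis is a triangle with base $[u,v]$. This triangle lies in the strip of direction $\psi$ for every $\psi\in[\chi,\chi+\theta]$. So the wedge misses $C$ whenever that interval meets $E_{uv}$. No wedge is counted twice, since $u$ and $v$ are the points where its sides leave $\hat C$.

Give $\chi$ the probability density $q/I$ and $\psi$ the density $(2/\pi)\sin^2\psi$. The ratio of the first density to the second, at the argument $\psi$, is proportional to the non-increasing function $(\cos\theta+\sin\theta\cot\psi)_+$. Hence $\chi$ is stochastically smaller than $\psi$. The reflection about $\pi/2$ preserves the law of $\psi$ and maps the law of $\chi$ to that of $\chi+\theta$. Hence $\chi+\theta$ is stochastically larger than $\psi$.

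Matching quantiles then gives a coupling with $\chi\le\psi\le\chi+\theta$. The values of $\chi$ for which $[\chi,\chi+\theta]$ meets $E_{uv}$ thus have $q$-weight at least $(2I/\pi)\int_{E_{uv}}\sin^2\psi\,d\psi$. Orientations are averaged with the measure $d\chi/(2\pi)$, so equation~(\ref{eq:gaps}) gives
\begin{equation}\label{eq:extra}
\overline{D_\theta(C)}-\overline{D_\theta(\hat C)}\ge\frac I\pi\,\overline{\textstyle\sum_kg_k^2}.
\end{equation}
Equations~(\ref{eq:convex}) and~(\ref{eq:extra}) prove equation~(\ref{eq:lower}).

A unit segment has $\overline{D_\theta}=I/(2\pi)$ and $\overline{w^2}=1/2$, so equation~(\ref{eq:convex}) also shows that $I/\pi\ge\lambda_0/4$. Thus $a(\theta)\ge K\lambda_0/4$. Adding the four corners gives the lower bound in equation~(\ref{eq:band}). For discs, only $p_0$ contributes, $K_g=0$ and $\Lambda=\pi K/4$, so the two bounds coincide.

\emph{Sum rule.} For $t\ge0$ and a compact $U\subset C$, define $\delta_t(U)$ by
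\begin{equation*}
\tfrac12[W_t(U)+W_{-t}(U)]=t\,w(U)+\delta_t(U).
\end{equation*}
With $\eta_{\min}$ and $\eta_{\max}$ the extreme heights of $U$, we have
\begin{equation*}
\begin{split}
W_t(U)-t\,w(U)={}&\max_U[\xi-t(\eta-\eta_{\min})]\\
&+\max_U[-\xi-t(\eta_{\max}-\eta)],
\end{split}
\end{equation*}
and similarly for $W_{-t}$. So $\delta_t$ decreases from $\delta_0\le1$. Its limit is half the sum of the horizontal spans of the top and bottom slices of $U$.

Since $b(\gamma)=b(\pi-\gamma)$, we may replace $F_t$ by $(F_t+F_{-t})/2$. The combination $2w(C)-w(C_y^+)-w(C_y^-)$ equals $w$ plus the length of the gap containing $y$, if there is one. Its integral is $w^2+\sum_kg_k^2$. Therefore
\begin{equation*}
\begin{split}
-b(\gamma)={}&K\cot\gamma\\
&+\Big\langle\int dy\,[2\delta_t(C)-\delta_t(C_y^+)-\delta_t(C_y^-)]\Big\rangle .
\end{split}
\end{equation*}

For all but countably many orientations of $C$, its top and bottom slices and the slices at the ends of its gaps are single points. Indeed, a larger such slice spans an edge of the convex hull of $C$, or of the part of $C$ on one side of an empty strip. There are countably many such parts, because the strip contains a line with rational coefficients, and each hull has countably many edges.

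By isotropy, the integrand thus tends to $-s_C(y)$ almost everywhere as $t\to\infty$. Bounded convergence gives equation~(\ref{eq:sum}).

\emph{Lattice rows.} The gaps of a cluster in the row $y$ add up to $s_C(y)$. Hence equation~(\ref{eq:line}) and (H) give
\begin{equation*}
\Scal_{\rm line}(\ell)=\sum_{\diam C\le\ell}\mu(C)\sum_ys_C(y)+O(1).
\end{equation*}
Let $\Lambda^\epsilon(C)$ be the integral over $y$ of the horizontal span of $C\cap\{|\eta-y|\le\epsilon\}$. When $\epsilon\diam C\ge1/2$, the sum over rows is at most $(\diam C)^2\Lambda^\epsilon(C/\diam C)$. The function $\Lambda^\epsilon$ is bounded and, by Fatou's lemma, upper semicontinuous. Thus $\limsup\Scal_{\rm line}/\ln\ell\le\av{\Lambda^\epsilon}$, which decreases to $\Lambda$ as $\epsilon\to0$.

\emph{The case $x>1$.} Let $V_\epsilon(C)$ be the area of the $\epsilon$-neighborhood of $C$, which is continuous in $C$. For large $R$, the clusters with diameters in $[R,2R)$ contribute at most $N(2\epsilon R,R)=O(\epsilon^x)$ to $\ln\ell\int V_\epsilon\,d\nu_\ell$. Therefore $\av{V_\epsilon}=O(\epsilon^x)$. The projection of $C$ has measure at most $V_\epsilon/(2\epsilon)$, and $s_C\le1$ vanishes outside it. So $\Lambda=O(\epsilon^{x-1})$ for every small $\epsilon$, which means $\Lambda=0$.

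\section*{Appendix C: Line Segments}

Equation~(\ref{eq:line}) follows by counting each cluster at its last site in the segment. The entropy omits the clusters that lie entirely within the segment. This changes the linear term and adds to $n(s)$ the density of such clusters with span $s$. That density lies between 0 and $G(s)$, so statements (i) and (ii) hold for the entropy as well.

Fix a bond of the line. The mean number of clusters whose gap across this bond has length $s$ is $s\,n(s)$. Under (H), the sum of $s\,n(s)$ over any range $r\le s<2r$ is therefore bounded. This gives $\Scal_{\rm line}=O(\ln\ell)$ and $\zeta\ge2$. Also, $n(s)\le G(s)$, which gives (ii) and $\zeta\ge2x$.

For the lower bounds, label the sites to the left and right of the bond by their distances $i,j\in\{\frac12,\frac32,\dots\}$ from its midpoint. Let $X_C,Y_C\ge0$ be weighted counts of the sites of $C$ on the two sides. Let $\mathcal N$ be the number of clusters with $X_CY_C>0$. H\"older's inequality, together with $(XY)^{3/2}\le(X^2Y+XY^2)/2$, gives
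\begin{equation}\label{eq:holder}
\mathbb E\,\mathcal N\ge\frac{\big(\mathbb E\sum_CX_CY_C\big)^3}{\big(\frac12\mathbb E\sum_C[X_C^2Y_C+X_CY_C^2]\big)^2}.
\end{equation}

\emph{The case $x<1$.} Give each site with $i,j\le R$ the weight $i^{x-1}$ or $j^{x-1}$. Every counted cluster has a gap of length at most $2R$ across the bond, so $\Scal_{\rm line}(2R)\ge\mathbb E\,\mathcal N$. The numerator involves
\begin{equation}\label{eq:two}
\sum_{i,j\le R}(ij)^{x-1}G(i+j)\simeq A\,\frac{\Gamma(x)^2}{\Gamma(2x)}\ln R ,
\end{equation}
as follows from the substitution $i=\rho u$, $j=\rho(1-u)$.

Next, $\mathbb E\sum_CX_C^2Y_C$ is the sum of $(ii'j)^{x-1}G_3$ over two left sites $i,i'$ and one right site $j$. The terms with $i=i'$ contribute $O(\sum_ii^{x-2})=O(1)$. At fixed large $j$, the other terms are bounded by a Riemann sum in $y=i/j$ and $y'=i'/j$. Their total is at most $[C_3A^{3/2}J+o(1)]/j$, where
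\begin{equation}
J=\int_0^\infty\!\!\!\int_0^\infty\frac{(yy')^{x-1}\,dy\,dy'}{|y-y'|^x(1+y)^x(1+y')^x}.
\end{equation}
Dominated convergence justifies this limit. Indeed, the bound~(\ref{eq:S}) is a product of negative powers of distances, and each distance at most doubles within the unit cell around a term.

The substitution $y=u/(1-u)$, $y'=u'/(1-u')$ turns $J$ into a Selberg integral \cite{FW}, which converges for $0<x<1$:
\begin{equation}\label{eq:selberg}
\begin{split}
J&=\int_0^1\!\!\int_0^1\frac{[u(1-u)u'(1-u')]^{x-1}}{|u-u'|^x}\,du\,du'\\
&=\frac{\Gamma(x)\,\Gamma(x/2)^2\,\Gamma(1-x)}{\Gamma(3x/2)\,\Gamma(1-x/2)} .
\end{split}
\end{equation}
Summing over $j\le R$ gives $\mathbb E\sum_CX_C^2Y_C\le[C_3A^{3/2}J+o(1)]\ln R$, and the same bound holds for $X_CY_C^2$. In equation~(\ref{eq:holder}) the amplitude $A$ cancels, leaving
\begin{equation}
\mathbb E\,\mathcal N\ge\Big[\frac{\Gamma(x)^6}{\Gamma(2x)^3\,C_3^2J^2}-o(1)\Big]\ln R .
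\end{equation}
This is equation~(\ref{eq:bound}). In particular, $\sum_ss\,n(s)$ diverges, so $\zeta\le2$.

\emph{The case $x\ge1$.} Give unit weight to the sites with $r<i,j\le2r$. Set $X_C=Y_C=0$ if $C$ has a site of the line within distance $\epsilon r$ of the midpoint, where $\epsilon<1/2$. A union bound over that third site gives
\begin{equation*}
\mathbb E\sum_CX_CY_C\ge c_1r^{2-2x}-c_2(2\epsilon r+1)\,r^{2-3x},
\end{equation*}
with positive constants $c_1,c_2$ that do not depend on $\epsilon$. For small $\epsilon$ and large $r$, this is at least $c_1r^{2-2x}/2$. By (S), the third moments in equation~(\ref{eq:holder}) are $O(r^{2-2x}\sum_{k\le r}k^{-x})$.

Each counted cluster has a gap across the bond of length between $\epsilon r$ and $4r$. Hence, for some $c_3>0$,
\begin{equation}
\sum_{\epsilon r\le s\le4r}s\,n(s)\ge c_3\,r^{2-2x}\Big(\sum_{k\le r}k^{-x}\Big)^{-2}.
\end{equation}
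The sum in parentheses is bounded for $x>1$ and is $O(\ln r)$ for $x=1$. Thus $\zeta\le2x$, which completes the proof of equation~(\ref{eq:zeta}).

\end{document}
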